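\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\uhp}{\mathbf{H}}
\newcommand{\psl}{\mathrm{PSL}_2(\mathbb{Z})}
\newcommand{\mro}{\mathcal{M}(\rho)}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Lat}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newenvironment{statement}[1]{\par\medskip\noindent\textbf{#1:}\ \itshape}{\par\medskip}

\begin{document}

\title[Modular functions with values in a Banach algebra]{Modular functions with values in a Banach algebra and the exchange property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bantay--Gannon theory of vector-valued modular functions is extended to representations in a Banach algebra. For the modular group, and for every other genus zero group with one cusp, a representation of finite order at the cusp is shown to have a fundamental matrix whenever the algebra is an exchange ring. This covers all such representations on Hilbert spaces and on the spaces $\ell^p$, $p<\infty$, and it yields bounds independent of the dimension in the original setting. The condition on the algebra is also necessary: it is forced by the $2\times2$ representations of a subgroup of index three in the modular group. For unitary representations of the modular group, it is enough that the spectrum at the cusp does not accumulate on a certain sixth of the unit circle, and no smaller closed set has this property.
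\end{abstract}
\maketitle

\section{Introduction}

A scalar modular function without poles in the upper half-plane is a polynomial in the Hauptmodul $J$. Bantay and Gannon \cite{BG} found the counterpart of this fact for the vector-valued functions that occur as characters in Conformal Field Theory. Let $\rho$ be a finite dimensional representation of $\psl$ in which $\tau\mapsto\tau+1$ acts by a matrix $T$ of finite order. Then $T$ has a logarithm $2\pi i\Lambda$ with respect to which every principal part belongs to exactly one modular function. These functions are freely generated over $\C[J]$ by the columns of a \emph{fundamental matrix}, which solves a hypergeometric equation with monodromy $\rho$. At the end of \cite{BG} the authors raise the problem of treating infinite dimensional representations, by working in an arbitrary Banach algebra.

The finite dimensional theory has since been generalized. Gannon \cite[Theorem 3.2]{Ga} allows any diagonalizable $T$ and any complex weight, and indicates the extension to other genus zero groups. He also points out that the trace condition of \cite{BG} does not suffice to single out the good choices of $\Lambda$. Free module theorems for holomorphic forms are proved in \cite{MM,CF,LWZ}. These works rely on determinants, on dimension counts, or on the splitting of vector bundles into line bundles. For operator functions the classical splitting theorems need compactness or Fredholm hypotheses \cite{GL,Kim}, which a general representation does not provide.

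Here we determine the Banach algebras over which the theory holds for genus zero groups with one cusp. They are exactly the \emph{exchange rings}, a class that arose in the study of direct sum decompositions \cite{CJ,Wa,Ni}. It contains every von Neumann algebra, and more generally every C*-algebra of real rank zero, as well as the algebra of bounded operators on $\ell^p$ for $1\le p<\infty$. In particular the theorem of Bantay and Gannon holds on any Hilbert space, with no assumption of unitarity, compactness or irreducibility. For unitary representations we go further, and allow $T$ to have continuous spectrum.

Section \ref{sec:fund} sets up the notation and states the main theorem. Its existence half is proved in Section \ref{sec:fact}. Section \ref{sec:hyp} draws the consequences, among them the hypergeometric equation and the uniform bounds. The converse half comes from the small examples of Section \ref{sec:ex}. Unitary representations are the subject of Section \ref{sec:unit}. The ring theory that we need is collected in an appendix.

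\section{The fundamental matrix}\label{sec:fund}

Call a discrete subgroup $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ \emph{admissible} if it has finite covolume, genus zero, and a single cusp, placed at $i\infty$. Let $\tau\mapsto\tau+\mu$, $\mu>0$, generate the stabilizer of the cusp, and put $q=\exp(2\pi i\tau/\mu)$. The Hauptmodul $J=q^{-1}+O(q)$ identifies the quotient of the upper half-plane $\uhp$ by $\Gamma$ with $\C$, and $x=1/J=q(1+O(q))$ is a coordinate at the cusp. Choose a point $\tau_j$, of order $m_j$, in each elliptic orbit. Put $\xi_j=(\tau-\tau_j)/(\tau-\bar\tau_j)$, and let $\gamma_j\in\Gamma$ be the element that multiplies $\xi_j$ by $e^{2\pi i/m_j}$. Then $\xi_j^{m_j}$ is a coordinate on $\C$ at $z_j=J(\tau_j)$.

Let $\A$ be a complex Banach algebra with unit. A \emph{partition} is a finite family of idempotents $p_i$ with $\sum p_i=1$ and $p_ip_j=0$ for $i\ne j$. An element is \emph{split} if it is a complex linear combination of the members of a partition. Every element of finite order is split.

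Consider a representation $\rho:\Gamma\to\A^\times$, and let $T$ be the image of $\tau\mapsto\tau+\mu$. An \emph{exponent} is an element $\Lambda\in\A$ with $\exp(2\pi i\Lambda)=T$; we write $q^\Lambda=\exp(2\pi i\tau\Lambda/\mu)$. Let $\mro$ be the space of holomorphic maps $\X:\uhp\to\A$ that are \emph{equivariant},
\begin{equation}
\X(\gamma\tau)=\rho(\gamma)\X(\tau)\qquad(\gamma\in\Gamma),
\end{equation}
and for which $q^{-\Lambda}\X$ has at most a pole at $q=0$. The last condition amounts to exponential growth in $\mathrm{Im}\,\tau$, so it does not depend on $\Lambda$. The \emph{principal part} $\PP\X\in q^{-1}\A[q^{-1}]$ consists of the negative powers of $q$ in $q^{-\Lambda}\X$. Following \cite{Ga}, we call $\Lambda$ \emph{bijective} if $\PP:\mro\to q^{-1}\A[q^{-1}]$ is bijective.

By a \emph{germ} we mean an $\A$-valued function holomorphic on a punctured neighborhood of $x=0$; essential singularities are allowed. The symbol $O(x^k)$ denotes $x^k$ times a germ holomorphic at $0$. Let $\E$ be the ring of $\A$-valued entire functions of $1/x$. Cutting the Laurent series of a germ $f$ gives a unique decomposition
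\begin{equation}\label{eq:div}
f=[f]+O(x),\qquad [f]\in\E .
\end{equation}

At an elliptic point write $\rho(\gamma_j)=\sum_{k=0}^{m_j-1}e^{2\pi ik/m_j}\Pi_{jk}$ for a partition $\{\Pi_{jk}\}_k$, and put $C_j=\sum_k k\Pi_{jk}$. If $\X$ is holomorphic and equivariant, its Taylor series shows that $\xi_j^{-C_j}\X$ is a holomorphic function of $\xi_j^{m_j}$. A \emph{frame} is a holomorphic equivariant map $\Phi$ that is invertible away from the elliptic points, and for which each $\xi_j^{-C_j}\Phi$ is invertible at $\tau_j$. No condition is imposed at the cusp. Given a frame, the holomorphic equivariant maps are exactly the elements of $\Phi\E$.

Frames always exist. Over a small disc in $\C$ one gets a local frame $\Phi_\alpha$ by taking $1$ or $\xi_j^{C_j}$ on one sheet and extending equivariantly. The ratios $\Phi_\alpha^{-1}\Phi_\beta$ form a holomorphic $\A^\times$-valued cocycle on $\C$. Every such cocycle is holomorphically trivial, by Bungart's extension of Grauert's theorem (\cite{Bu}; see also \cite[Chapter 5]{GL}). So the local frames can be glued.

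A \emph{fundamental matrix} for the exponent $\Lambda$ is a frame of the form
\begin{equation}\label{eq:bc}
\Xi=q^{\Lambda-1}\left(1+\mathcal Xq+O(q^2)\right),\qquad \mathcal X\in\A .
\end{equation}

\begin{statement}{Bijectivity test}
An exponent is bijective if and only if it has a fundamental matrix $\Xi$. In that case $\Xi$ is unique, and $\mro=\Xi\,\A[J]$.
\end{statement}

\begin{proof}
Suppose that $\Xi$ exists. For $\X\in\mro$ the entire function $\Xi^{-1}\X$ of $J$ has at most a pole at infinity, so $\mro=\Xi\,\A[J]$. The principal part of $\Xi J^nc$ is $cq^{-n-1}$ plus poles of lower order. Hence $\PP$ is bijective, and $\Xi=\PP^{-1}(q^{-1})$.

Conversely, let $\PP$ be bijective, and write $\Xi=\PP^{-1}(q^{-1})=\Phi F$ with $\Phi$ a frame and $F\in\E$. The function $\Phi-\Xi[\Xi^{-1}\Phi]=\Xi\,O(x)$ lies in $\mro$ and has no principal part, so it vanishes. Thus $[\Xi^{-1}\Phi]$ is a right inverse of $F$. Since $F$ is invertible near the cusp, it is also a left inverse there, and then everywhere by analytic continuation. So $\Xi$ is a frame.
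\end{proof}

If $\A$ acts on a Banach space $Y$ and $\Xi$ exists, the first half of this proof applies to $Y$-valued modular functions as well. They form the module $\Xi\,Y[J]$, and correspond bijectively to their principal parts. For $\A=M_d(\C)$ and $Y=\C^d$ this is the setting of \cite{BG}.

A ring $\A$ is an \emph{exchange ring} if for every $a\in\A$ there is an idempotent $h\in\A a$ with $1-h\in\A(1-a)$. Let $\Gamma^3$ be the normal subgroup of index three in $\psl$. It is admissible, with $\mu=3$.

\begin{statement}{Main theorem}
For a complex Banach algebra $\A$ with unit, the following are equivalent.
\begin{enumerate}
\item[(a)] $\A$ is an exchange ring.
\item[(b)] For every admissible $\Gamma$ and every $d\geq1$, each representation $\rho:\Gamma\to\mathrm{GL}_d(\A)$ with $T$ split has a bijective exponent.
\item[(c)] Each representation $\rho:\Gamma^3\to\mathrm{GL}_2(\A)$ with $T=\diag(1,-1)$ has a bijective exponent.
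\end{enumerate}
When these hold, the exponent in {\rm(b)} can be taken split, and commuting with any given partition that commutes with $T$. In particular, it can be taken diagonal if $T$ is diagonal.
\end{statement}

That (b) implies (c) is clear. We prove that (a) implies (b) in the next section, and that (c) implies (a) in Section \ref{sec:ex}.

\section{Factorization at the cusp}\label{sec:fact}

To turn a frame into a fundamental matrix we must normalize it at the cusp.

\begin{statement}{Factorization lemma}
Let the Banach algebra $\A$ be an exchange ring, let $G$ be an invertible germ, and let $\{p_i\}$ be a partition. Then there are an invertible $F\in\E$ and a split element $K$ with integer spectrum, commuting with every $p_i$, such that
\begin{equation}\label{eq:fact}
GF=x^K\left(1+O(x)\right).
\end{equation}
\end{statement}

For complex matrices this is a classical variant of Birkhoff's factorization, which underlies Plemelj's theorem (see \cite{AB}). It matters that $x^K$ stands on the outside, and not between two holomorphic factors. We proceed by successive elementary modifications at $x=0$. The use of leading coefficients is in the spirit of Horrocks' theorem for local rings \cite{Ho}.

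The ring theory enters through the following notion. An idempotent $e$ is a \emph{cut} for $a\in\A$ if
\begin{equation}\label{eq:cut}
a\A+(1-e)\A=\A=\A(1-a)+\A e .
\end{equation}
In that case there are $r,r'\in\A$ with
\begin{equation}\label{eq:cut2}
ear=e,\qquad r'(1-a)(1-e)=1-e .
\end{equation}

\begin{statement}{Exchange lemma}
In an exchange ring, every element has a cut commuting with a given partition. Conversely, a ring in which every element has a cut is an exchange ring.
\end{statement}

This is proved in the appendix.

\begin{proof}[Proof of the factorization lemma]
We work with the right module $G\E$ and the left module $\E G^{-1}$. An element of the second times an element of the first lies in $\E$. Such a product is therefore constant as soon as it is $O(1)$.

\emph{Step 1.} Choose $\varepsilon$ so that $G$ is holomorphic and invertible for $0<|x|<2\varepsilon$. Consider the Banach algebra of Laurent series $\sum c_kx^k$ with finite norm $\sum\|c_k\|\varepsilon^k$. The truncation $f\mapsto[f]$ to the powers $k\le0$ does not increase this norm. Choose a Laurent polynomial $H$ with $\|1-GH\|<1$. The equation $f=1+[(1-GH)f]$ has a solution by iteration, and this solution satisfies $f=[f]$ and $[GHf]=1$.

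For large $m$, the function $x^{-m}Hf$ is holomorphic for $\varepsilon<|x|\le\infty$. On the circle $|x|=\varepsilon$ it agrees with $x^{-m}G^{-1}\cdot(GHf)$, which is holomorphic for $0<|x|<\varepsilon$. Both are continuous up to the circle, so by Morera's theorem they define an element of $\E$. Hence $G\E$ contains an element $x^{-m}(1+O(x))$ for every large $m$. Reversing the order of all products gives the same statement for $\E G^{-1}$.

We may multiply $G$ by a power of $x$, since this only adds an integer to $K$. We can therefore assume that, for some $b\ge0$, there are
\begin{equation}\label{eq:VV}
V=1+O(x)\in G\E,\qquad V'=x^{-b}\left(1+O(x)\right)\in\E G^{-1}.
\end{equation}

\emph{Step 2.} Let $b\ge1$. We claim that, for some $a\in\A$, there are
\begin{equation}\label{eq:WW}
W=x\left(a+O(x)\right)\in G\E,\qquad W'=x^{1-b}\left(1-a+O(x)\right)\in\E G^{-1}.
\end{equation}
The germs $V$ and $V'$ are invertible, and $x^{1-b}\in\E$. By Eq.\eqref{eq:div} we can choose $f_1,f_2,f_3\in\E$ in turn so that
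\begin{align*}
Z&=G-Vf_1=O(x),\\
Z'&=x^{1-b}G^{-1}-f_2V'=O(x^{1-b}),\\
W&=Zf_2-Vf_3=O(x).
\end{align*}
Put $W'=x^{1-b}f_1G^{-1}+f_3V'$. Then $W\in G\E$ and $W'\in\E G^{-1}$, and expanding the products gives
\[
VW'+WV'+ZZ'=x^{1-b}(Vf_1+Z)G^{-1}=x^{1-b}.
\]
Let $a$ be the coefficient of $x$ in $W$. Since $WV'=x^{1-b}(a+O(x))$ and $ZZ'=O(x^{2-b})$, Eq.\eqref{eq:WW} follows.

\emph{Step 3.} Let $e$ be any cut for $a$, with $r,r'$ as in Eq.\eqref{eq:cut2}. We show that $\widetilde G=x^{-e}G$ satisfies Eq.\eqref{eq:VV} with $b-1$ in place of $b$. Write $V=1+V_1x+\cdots$ and $V'=x^{-b}(1+V_1'x+\cdots)$. Using $x^{\pm e}=1-e+x^{\pm1}e$, we find
\begin{align*}
x^{-e}\bigl(V(1-e)+Wre\bigr)&=1+eV_1(1-e)+O(x),\\
\bigl(eV'+(1-e)r'W'\bigr)x^{e}&=x^{1-b}\bigl(1+eV_1'(1-e)+O(x)\bigr).
\end{align*}
These lie in $\widetilde G\E$ and $\E\widetilde G^{-1}$ respectively. Their leading coefficients are invertible, because every element of $e\A(1-e)$ has square zero. Multiplying by the inverses, on the right and on the left respectively, gives the required elements.

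\emph{Step 4.} We now argue by induction on $b$. If $b=0$, write $V=GF$ and $V'=F'G^{-1}$. Then $F'F=V'V=1+O(x)$ lies in $\E$, so $F'F=1$. The germ $F=G^{-1}V$ is invertible, so $FF'=1$ near $x=0$, and hence everywhere. Thus Eq.\eqref{eq:fact} holds with $K=0$.

If $b\ge1$, take in Step 3 a cut commuting with the $p_i$. The induction hypothesis, applied to $\widetilde G$ and to the finer partition $\{p_ie,\,p_i(1-e)\}$, provides $F$ and $\widetilde K$. As $\widetilde K$ commutes with $e$ and with the $p_i$, we can take $K=e+\widetilde K$.
\end{proof}

We can now prove that (a) implies (b). Matrix rings over exchange rings are exchange rings, so we may assume $d=1$. Refine the given partition by the spectral idempotents of $T$, and call the result $\{p_i\}$. Then $T$ has an exponent $L=\sum\lambda_ip_i$ with $\lambda_i\in\C$. If $\Phi$ is a frame, then $G=q^{-L}\Phi$ is an invertible germ. With $F$ and $K$ from the lemma,
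\[
\Phi F=q^Lx^K\left(1+O(x)\right)=q^{L+K}\left(1+O(q)\right)
\]
is a fundamental matrix for the split exponent $\Lambda=L+K+1$. This proves (b), together with the last assertion of the theorem.

\section{The hypergeometric equation and the inversion formula}\label{sec:hyp}

Once $\Xi$ exists, the formulas of \cite{BG} carry over by the same local computations. The form $\Xi^{-1}d\Xi$ is $\Gamma$-invariant. Near $\tau_j$ we have $\Xi=\xi_j^{C_j}H_j(z)$, with $H_j$ holomorphic and invertible in $z=J$. At the cusp, Eq.\eqref{eq:bc} gives
\begin{equation}\label{eq:cusp}
\Xi^{-1}q\frac{d\Xi}{dq}=\Lambda-1+\left(\mathcal X+[\Lambda,\mathcal X]\right)q+O(q^2).
\end{equation}
So $\Xi^{-1}d\Xi$ has only simple poles on the sphere, and
\begin{equation}\label{eq:fuchs}
\frac{d\Xi}{dz}=\Xi\sum_j\frac{A_j}{m_j(z-z_j)},\qquad\sum_j\frac{A_j}{m_j}=1-\Lambda ,
\end{equation}
where $A_j=H_j(z_j)^{-1}C_jH_j(z_j)$. Consequently every trace on $\A$ satisfies
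\begin{equation}\label{eq:trace}
\tr\Lambda=\tr1-\sum_j\frac{\tr C_j}{m_j}.
\end{equation}
Since $\Xi^{-1}q^\Lambda=O(q)$, any $\X\in\mro$ is recovered from its principal part by
\begin{equation}\label{eq:inv}
\X=\Xi\left[\Xi^{-1}q^\Lambda\,\PP\X\right].
\end{equation}

In the rest of this section $\Gamma=\psl$. We write $s$ and $t$ for $\tau\mapsto-1/\tau$ and $\tau\mapsto\tau+1$, and put $S=\rho(s)$, $U=\rho(st^{-1})$ and $\mathfrak z=(984-J)/1728$. The elements $\gamma_j$ are $s$ and $st^{-1}$. Eq.\eqref{eq:fuchs} becomes the hypergeometric equation
\begin{equation}\label{eq:hyper}
\frac{d\Xi}{d\mathfrak z}=\Xi\left(\frac{\mathcal A}{2\mathfrak z}+\frac{\mathcal B}{3(\mathfrak z-1)}\right),
\end{equation}
whose coefficients obey the spectral condition $\mathcal A(\mathcal A-1)=\mathcal B(\mathcal B-1)(\mathcal B-2)=0$ of \cite{BG}. Comparison with Eq.\eqref{eq:cusp} gives
\[
\mathcal A=\tfrac{31}{36}(1-\Lambda)-\tfrac1{864}\left(\mathcal X+[\Lambda,\mathcal X]\right),\qquad
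\mathcal B=\tfrac{41}{24}(1-\Lambda)+\tfrac1{576}\left(\mathcal X+[\Lambda,\mathcal X]\right).
\]
For example, the main theorem applies to the regular representation of each triangle group $\psl/\langle\!\langle t^N\rangle\!\rangle$, $N\ge2$. All these data can then be taken in the group von Neumann algebra, and the canonical trace of $\Lambda$ is $5/12$.

The main theorem also says something new about matrices.

\begin{statement}{Uniform bound}
For all $N$ and $c$ there is a constant $B$, independent of the dimension, with the following property. Every finite dimensional representation of $\psl$ with $T$ unitary, $T^N=1$ and $\|S\|\le c$ has a self-adjoint bijective exponent with $\|\Lambda\|+\|\mathcal X\|\le B$ in the operator norm.
\end{statement}

\begin{proof}
Otherwise there are such representations $\rho_n$, of dimensions $d_n$, for which $B=n$ fails. Together they form a representation in the von Neumann algebra $\A$ of bounded sequences in $\prod M_{d_n}(\C)$. It has a split bijective exponent $\Lambda=\sum\lambda e_\lambda$.

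Let $\lambda$ run over all numbers for which $e^{2\pi i\lambda}$ is in the spectrum of $T$, and let $f_\lambda$ be the range projection of the idempotent $\sum_{k\ge0}e_{\lambda-k}$. The series $q^\Lambda O(1)$ are the convergent series $\sum c_\lambda q^\lambda$ with $c_\lambda\in f_\lambda\A$. Bijectivity says that $\mro$ is complementary to this space among all expansions with a pole, so it depends only on the $f_\lambda$. We may therefore replace $\Lambda$ by the self-adjoint exponent $\sum\lambda(f_\lambda-f_{\lambda-1})$. The components of its fundamental matrix are fundamental matrices for the $\rho_n$, with bounded $\Lambda$ and $\mathcal X$. This is a contradiction.
\end{proof}

If only Eq.\eqref{eq:hyper} is wanted, and not the spectral condition on $\mathcal A$, then $T$ need not be split: over an exchange ring it suffices that $T$ has some exponent $L$. Indeed, the sphere minus the point $\mathfrak z=0$ is a plane. Over it we glue the local frames as before, using $q^L$ at the cusp, and obtain a map $\Phi$. At $\tau_j=i$, apply the factorization lemma in the variable $\mathfrak z$ to $\xi_j^{-C_j}\Phi$ and the partition $\{\Pi_{jk}\}$. Then $\Phi F=\xi_j^{C_j}\mathfrak z^K(1+O(\mathfrak z))$, so the logarithmic derivative of $\Phi F$ has at most simple poles, at $\mathfrak z=0,1,\infty$. In particular, every unitary representation of $\psl$ is the monodromy of an equation of the form \eqref{eq:hyper} with bounded coefficients.

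\section{Low dimensional examples and the converse}\label{sec:ex}

The group $\Gamma^3$ is the free product of the groups of order two generated by $s_k=t^kst^{-k}$, $k=0,1,2$, and $s_0s_1s_2=t^{-3}$. For any $a\in\A$ we can therefore define a representation $\rho_a:\Gamma^3\to\mathrm{GL}_2(\A)$ by
\[
\rho_a(s_0)=\rho_a(s_1)=\sigma=\begin{pmatrix}-\cos\pi a&\sin\pi a\\ \sin\pi a&\cos\pi a\end{pmatrix},\qquad
\rho_a(s_2)=D=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
It has $T=\rho_a(t^3)=D$.

Assume (c), and let $\Lambda$ be a bijective exponent for $\rho_a$, with fundamental matrix $\Xi$. Since $\Lambda$ commutes with $D$, we have $\Lambda=\diag(\Lambda_1,\Lambda_2)$ with $\exp(2\pi i\Lambda_1)=1$. The zeros of $e^{2\pi iz}-1$ are simple, so the holomorphic functional calculus gives $\Lambda_1=\sum_{k\in\Z}ke_k$ for a partition $\{e_k\}$. We claim that
\[
e=\sum_{k\ge1}e_k
\]
is a cut for $a$. By the exchange lemma this proves (a).

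Suppose that $a\A+(1-e)\A$ lies in a maximal right ideal $\mathfrak m$. Such an ideal is closed, and the class $v\neq0$ of $1$ in the Banach module $\A/\mathfrak m$ satisfies $va=0$ and $ve=v$. The row $(v,0)$ changes sign under $\sigma$ and is fixed by $D$. Hence $y=(v,0)\,\Xi$ changes sign under $s_0$ and $s_1$, and is invariant under $s_2$. It is bounded at the cusp, because $vq^{\Lambda_1-1}=\sum_{k\ge1}ve_kq^{k-1}$. For a continuous linear functional $\ell$, the function $\ell(y)^2$ is thus a bounded entire function of $J$. So $\ell(y)$ is constant, and it vanishes because it changes sign under $s_0$. Therefore $y=0$, which is impossible since $\Xi$ is invertible at a general point.

Suppose next that $\A(1-a)+\A e$ lies in a maximal left ideal. In the quotient we get a vector $v\ne0$ with $av=v$ and $ev=0$. The column $\binom v0$ is fixed by $\rho_a(\Gamma^3)$, and is therefore killed by every $C_j$. Hence $\Xi^{-1}\binom v0$ is an entire function of $J$. It tends to zero at the cusp, because $q^{1-\Lambda_1}v=\sum_{k\le0}q^{1-k}e_kv$. So it vanishes, which is again impossible. This proves Eq.\eqref{eq:cut}, and completes the proof of the main theorem.

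Inducing $\rho_a$ gives information about the modular group itself. Recall that the characters of $\A$, that is, its unital homomorphisms to $\C$, form a compact space.

\begin{statement}{Connectedness test}
Suppose that every representation $\psl\to\mathrm{GL}_6(\A)$ with $T^6=1$ has a bijective exponent. Then the space of characters of $\A$ is totally disconnected. If $\A$ is commutative, it is an exchange ring.
\end{statement}

\begin{proof}
Given characters $\varphi_0\ne\varphi_1$, choose $a$ with $\varphi_0(a)=0$ and $\varphi_1(a)=1$. The block matrices
\[
S=\begin{pmatrix}\sigma&0&0\\0&\sigma&0\\0&0&D\end{pmatrix},\qquad
T=\begin{pmatrix}0&1&0\\0&0&1\\D&0&0\end{pmatrix}
\]
satisfy $S^2=(ST)^3=T^6=1$, and $T$ is a complex matrix with six distinct eigenvalues. Let $\Lambda$ be a bijective exponent. Applying a character $\varphi$ to the fundamental matrix shows that $\varphi(\Lambda)$ is bijective for $\varphi\circ\rho$. Let $n(\varphi)$ be the trace of $\varphi(\Lambda)$ on $\ker(T^3-1)$. It is an integer, and it depends continuously on $\varphi$.

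For $\varphi_0$ and $\varphi_1$ both eigenspaces of $T^3$ are subrepresentations, so Eq.\eqref{eq:trace} applies to $\ker(T^3-1)$. On this space $U$ has three distinct eigenvalues, while $S$ is $\diag(-1,-1,1)$ for $\varphi_0$ and the identity for $\varphi_1$. Hence $n(\varphi_0)=1$ and $n(\varphi_1)=2$, and the two characters lie in different components.

Now let $\A$ be commutative, and let $a\in\A$. Some open and closed set of characters contains all those with $\varphi(a)=1$ and none of those with $\varphi(a)=0$. By Shilov's theorem it is the support of an idempotent $h$. Then $ah$ is invertible in $\A h$, and $(1-a)(1-h)$ is invertible in $\A(1-h)$, as required.
\end{proof}

So the theory fails for $\psl$ over $C[0,1]$. It also fails on some Banach spaces. Motakis \cite{Mo} constructed a space $Y$ whose algebra of bounded operators modulo compact operators is $C[0,1]$. By the test, some representation of $\psl$ on $Y^6$ with $T^6=1$ has no bijective exponent.

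\section{Unitary representations}\label{sec:unit}

In this section $\Gamma=\psl$, and $T$ need not be split. Consider the closed arc
\[
I=\left\{e^{2\pi i\theta}\ \middle|\ -\tfrac16\le\theta\le0\right\}.
\]

\begin{statement}{Unitary theorem}
Let $\rho$ be a unitary representation of $\psl$ in a C*-algebra $\A$ of real rank zero, for instance on a Hilbert space. Suppose that the spectrum of $T$ has no accumulation point on $I$. Then $\rho$ has a self-adjoint bijective exponent with
\[
-\tfrac16\le\Lambda\le1 .
\]
Both bounds are attained. If $I$ is replaced by a proper closed subset, there need not be any bijective exponent.
\end{statement}

Isolated eigenvalues of infinite multiplicity are allowed on $I$, and the rest of the spectrum is arbitrary. By Eq.\eqref{eq:trace}, the trivial character has $\Lambda=1$, and the character with $S=-1$, $U=e^{4\pi i/3}$ has $\Lambda=-1/6$. It remains to prove existence and the last assertion. Below, $\eta$ is the Dedekind eta function.

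\begin{proof}[Proof of existence]
Fix a frame $\Phi$. We first prove two statements about an arbitrary self-adjoint exponent $\Lambda$.
\begin{enumerate}
\item[(i)] If its spectrum lies in $(-\infty,5/6)$, then $\Phi\E$ contains an element of the form $q^{\Lambda-1}(1+O(q))$.
\item[(ii)] If its spectrum lies in $(0,\infty)$, then $\E\Phi^{-1}$ contains an element of the form $(1+O(q))q^{1-\Lambda}$.
\end{enumerate}

By Step 1 of Section \ref{sec:fact}, (i) holds for $\Lambda-m$ when $m$ is a large integer. So it suffices to pass from $\Lambda-1$ to $\Lambda$. Take $V=q^{\Lambda-2}(1+O(q))\in\Phi\E$, and write $V^{-1}\Phi=f+\sum_{n\ge1}c_nx^n$ with $f\in\E$. For each $n\ge1$ the module $\Phi\E$ contains
\[
\Phi x^{1-n}-V\left[V^{-1}\Phi x^{1-n}\right]=q^{\Lambda-1}\left(c_n+O(q)\right).
\]
If the $c_n$ generate $\A$ as a right ideal, we are done. Otherwise they lie in a maximal right ideal. The GNS construction for the corresponding pure state gives a Hilbert space representation of $\A$ and a covector $v\ne0$ with $vc_n=0$ for all $n$. Near the cusp we then have $vV^{-1}=vf\Phi^{-1}$. The function
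\[
y=\eta^{-4}\,\frac{dJ}{d\tau}\,vf\Phi^{-1}
\]
is holomorphic on $\uhp$, since $dJ/d\tau$ vanishes to order $m_j-1$ at $\tau_j$. Its norm is $\Gamma$-invariant, because $\rho$ is unitary. At the cusp $y$ is a nonzero multiple of $v(1+O(q))q^{5/6-\Lambda}$, so it is not identically zero and tends to zero. This contradicts the maximum principle.

Likewise (ii) holds for $\Lambda+m$ with $m$ large, and we pass from $\Lambda+1$ to $\Lambda$. Take $V'=(1+O(q))q^{-\Lambda}\in\E\Phi^{-1}$, and write $\Phi^{-1}V'^{-1}=f+\sum_{n\ge1}c_nx^n$. As before, $\E\Phi^{-1}$ contains elements $(c_n+O(q))q^{1-\Lambda}$. If the $c_n$ do not generate $\A$ as a left ideal, they all kill a vector $v\ne0$ in some Hilbert space representation. Then $\Phi fv=q^\Lambda(1+O(q))v$ is holomorphic on $\uhp$, has invariant norm, and tends to zero at the cusp. This is the same contradiction.

By the hypothesis on $T$, the continuous functional calculus gives a self-adjoint exponent $L$ with spectrum in $[-1/6,5/6)$. Only finitely many points of this spectrum lie in $[-1/6,0]$, and they are isolated. Let $p_1,\dots,p_n$ be their spectral projections, and put $p=\sum p_i$. The spectrum of $L+p$ lies in $(0,1]$. Put $G=xq^{-L}\Phi$. Statement (i) for $L$ and statement (ii) for $L+1$ give Eq.\eqref{eq:VV} with $b=1$. Statement (ii) for $L+p$ gives in addition an element
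\[
V''=\left(1+O(x)\right)x^{-p}\in\E G^{-1}.
\]

Take $W$, $W'$ and $a$ from Eq.\eqref{eq:WW}. The product $W'W$ is $O(x)$ and lies in $\E$, so it vanishes, and $a^2=a$. The product $V''W=pa+O(x)$ is constant, so $W=V''^{-1}pa$. Taking the coefficient of $x$ gives $a=cpa$ for some $c\in\A$. It follows that $f=pacp$ is an idempotent with $f\A=pa\A$, and that left multiplication by $p$ maps $a\A$ isomorphically onto $f\A$.

Apply Eq.\eqref{eq:exch} of the appendix to $f$ and the partition $\{1-p,p_1,\dots,p_n\}$. Since $f\A\subset p\A$, the resulting complement of $f\A$ contains $(1-p)\A$. It is therefore also a complement of $a\A$. In a C*-algebra every idempotent has a range projection. So this complement is $(1-e)\A$ for a self-adjoint projection $e\le p$ that commutes with the $p_i$, and hence with $L$. As in the appendix, $\A=a\A\oplus(1-e)\A$ implies that $e$ is a cut for the idempotent $a$.

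Step 3 and the case $b=0$ of Step 4 now give an invertible $F\in\E$ with $GF=x^e(1+O(x))$. Thus $\Phi F$ is a fundamental matrix for $\Lambda=L+e$, and $-1/6\le L\le\Lambda\le L+p\le1$.
\end{proof}

The counterexamples describe a plane pierced by a lattice of magnetic fluxes. The obstruction is an index of the kind met in the quantum Hall effect \cite{ASS}. It is akin to the absence of sets that are both sampling and interpolating in Fock space \cite{Se}. The decay estimate uses the weight method of Combes and Thomas \cite{CT}.

\begin{proof}[Proof that the arc cannot be reduced]
Let $\zeta=e^{\pi i/3}$ and $\Lat=\Z[\zeta]$. The commutator subgroup of $\Gamma$ is torsion free, of genus one and with one cusp, and $\eta^4d\tau$ is its holomorphic differential. Hence a suitable multiple $w(\tau)$ of $\int_{i\infty}^\tau\eta^4d\tau$ is a universal covering $\uhp\to\C\setminus\Lat$. It carries the action of $\Gamma$ to that of the group of motions $w\mapsto\zeta^kw+\omega$, $\omega\in\Lat$. At the cusp it is a nonzero multiple of $q^{1/6}(1+O(q))$.

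Let $\mathcal N\subset\Gamma$ be the covering group, and choose $\gamma_\omega\in\Gamma$ acting as translation by $\omega$. The elements $\gamma_\omega t^6\gamma_\omega^{-1}$ represent loops around the lattice points, so they form a basis of the abelianization of $\mathcal N$. Fix $\theta\in(0,1)$, and choose distinct $\theta_\omega\in(0,1)$ tending to $\theta$ as $|\omega|\to\infty$. Let $\chi$ be the character of $\mathcal N$ with $\chi(\gamma_\omega t^6\gamma_\omega^{-1})=e^{2\pi i\theta_\omega}$.

Let $\rho$ be the induced representation. It acts by right translation on the Hilbert space $\mathscr H$ of functions $v:\Gamma\to\C$ that satisfy $v(\nu\gamma)=\chi(\nu)v(\gamma)$ for $\nu\in\mathcal N$ and are square summable over $\mathcal N\backslash\Gamma$. For $\omega\in\Lat$ and $n$ modulo $6$, define $v_{\omega,n}\in\mathscr H$, supported on the six cosets $\mathcal N\gamma_\omega t^k$, by
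\[
v_{\omega,n}(\gamma_\omega t^k)=e^{2\pi ik(\theta_\omega+n)/6}.
\]
These vectors form an orthogonal eigenbasis of $T$, with distinct eigenvalues. The spectrum of $T$ accumulates exactly at the six points $e^{2\pi i(\theta+n)/6}$. Only one of these lies on $I$, and it can be any interior point of $I$. A proper closed subset of $I$ misses some interior point. It therefore suffices to show that $\rho$ has no bijective exponent.

A holomorphic equivariant map $\X:\uhp\to\mathscr H$ has the form $\X(\tau)(\gamma)=f(\gamma\tau)$ for a scalar function $f$, with which we identify it. Expanding at the cusps,
\[
f(\gamma_\omega\tau)=\sum_{n\in\Z}c_{\omega,n}\,q^{(\theta_\omega+n)/6},\qquad
\X=\sum_{\omega,n}c_{\omega,n}\,q^{(\theta_\omega+n)/6}\,v_{\omega,n}.
\]
Suppose that $\Lambda$ is bijective, with fundamental matrix $\Xi$. It commutes with $T$, so it acts on $v_{\omega,n}$ by $(\theta_\omega+l_{\omega,n})/6$, for bounded integers $l_{\omega,n}\equiv n\pmod 6$. Choose an integer $M$ with $l_{\omega,n}\ge-M$ throughout.

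Let $\mathscr F$ be the space of those $\X$ for which $c_{\omega,n}=0$ whenever $n<-M$. It is a Banach space, normed by the supremum of $|q|^{M/6}\|\X\|$ on the standard fundamental domain. For each $n$, the map $\X\mapsto(c_{\omega,n})_\omega$ is bounded from $\mathscr F$ to $\ell^2(\Lat)$, by Cauchy's formula. Put $\Omega=\{(\omega,n)\mid -M\le n<l_{\omega,n}\}$. Bijectivity of $\Lambda$ implies that
\[
P:\mathscr F\to\ell^2(\Omega),\qquad f\mapsto(c_{\omega,n})_{(\omega,n)\in\Omega},
\]
is an isomorphism. Enlarging $M$, we may assume $\mathscr F\ne0$.

\emph{Decay: if $Pf$ has finite support, then $wf\in\mathscr F$.} Choose a smooth map $\kappa:\C\to\C$ that commutes with translations by $\Lat$, and is constant near each lattice point and near each image of an elliptic point. For $R,k\ge1$ put
\[
\phi_k=R+k\tanh\left(\tfrac1k\sqrt{1+|\kappa|^2}\right).
\]
Each $\phi_k$ is bounded together with all its derivatives, and $|\nabla\phi_k|\le c\,\phi_k/R$. Here and below, $c,c',c''$ do not depend on $k$ or $R$. As $k\to\infty$, the $\phi_k$ increase to a function that is at least $|w|$ minus a constant.

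The function $\phi_k(w)f$ defines a smooth equivariant map $\X_k:\uhp\to\mathscr H$. So $u_k=\Xi^{-1}\X_k$ is a smooth function of $z=J\in\C$. It is holomorphic outside a fixed compact set $\mathcal K$ that avoids the $z_j$. Since $\Gamma$ acts on $w$ by isometries, and $\Xi^{\pm1}$ are bounded on a compact lift of $\mathcal K$, we have $\|\bar\partial u_k\|\le c'\|u_k\|/R$ on $\mathcal K$. The function $u_k-[u_k]$ vanishes at infinity, so the Cauchy--Pompeiu formula gives
\[
\sup_{\C}\|u_k-[u_k]\|\le\frac{c''}{R}\,\sup_{\mathcal K}\|u_k\| .
\]
Fix $R\ge2c''$. Then $\sup_{\mathcal K}\|u_k\|\le2\sup_{\mathcal K}\|[u_k]\|$.

At the cusp $\X_k$ has the coefficients $\phi_k(\omega)c_{\omega,n}$. Only finitely many of these enter its principal part, and they are bounded in $k$. As in Eq.\eqref{eq:inv}, the polynomials $[u_k]$ therefore have bounded degrees and bounded coefficients. By the two inequalities above, the $\X_k$ are bounded on compact sets, uniformly in $k$. Letting $k\to\infty$, we see that $wf$ defines a locally bounded, hence holomorphic, map to $\mathscr H$. Its coefficients vanish for $n<-M$, so $wf\in\mathscr F$.

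\emph{The index.} Choose $\tau_0\in\uhp$ at which some element of $\mathscr F$ is nonzero, and put $w_0=w(\tau_0)$. The subspace $\mathscr F_0=\{f\mid f(\tau_0)=0\}$ is closed and has codimension one. For $f\in\mathscr F$ and $(\omega,n)\in\Omega$, let $(Qf)_{\omega,n}$ be the coefficient of $q^{(\theta_\omega+n)/6}$ in
\[
\frac{\omega-w_0}{w(\gamma_\omega\tau)-w_0}\,f(\gamma_\omega\tau)=\left(1+\frac{w(\tau)}{\omega-w_0}\right)^{-1}f(\gamma_\omega\tau).
\]
This differs from $c_{\omega,n}$ by a linear combination of the $c_{\omega,m}$ with $-M\le m<n$, whose coefficients tend to zero as $|\omega|\to\infty$. Hence $Q-P$ is compact. The restriction of $Q$ to $\mathscr F_0$ is thus Fredholm of index $-1$, and its range is a proper closed subspace of $\ell^2(\Omega)$.

On the other hand, let $y\in\ell^2(\Omega)$ have finite support, and take $g\in\mathscr F$ with $(Pg)_{\omega,n}=y_{\omega,n}/(\omega-w_0)$. By the decay statement, $f=(w-w_0)g$ lies in $\mathscr F_0$, and $Qf=y$. So the range is dense, a contradiction.
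\end{proof}

\section{Summary and outlook}

The existence of a fundamental matrix does not depend on finite dimensionality. For split $T$, what it needs is the exchange property of the coefficient algebra, and for admissible groups this property is both necessary and sufficient. The free module structure, the hypergeometric equation, the trace formula and the inversion formula then follow. For unitary representations of $\psl$, the spectrum of $T$ has to be controlled only near the arc $I$.

Two questions remain open. First, our proof of necessity uses the subgroup $\Gamma^3$. Using representations of $\psl$ alone, we have obtained the exchange property only for commutative algebras, and we do not know whether it follows in general. Second, the proof of the uniform bound gives no value for $B$. Its true growth with $N$ would be of interest for the representations of Conformal Field Theory.

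\appendix
\section{Exchange rings}

We use two standard facts \cite{CJ,Wa,Ni}. Matrix rings over an exchange ring are exchange rings. Moreover, direct summands of an exchange ring $\A$ have the finite exchange property. In particular, for every idempotent $f$ and every partition $\{p_i\}$ there are right ideals $E_i\subset p_i\A$ with
\begin{equation}\label{eq:exch}
\A=f\A\oplus\bigoplus_iE_i .
\end{equation}
Characterizations of exchange rings that mix left and right ideals have been studied by Khurana, Lam and Nielsen \cite{KLN}. We prove the version that we need.

\begin{proof}[Proof of the exchange lemma]
Let $\A$ be an exchange ring and $a\in\A$. Choose an idempotent $h=ua$ with $1-h=u'(1-a)$. Replacing $u$ by $hu$, we may assume $hu=u$. Then $f=au$ is an idempotent in $a\A$. Since $(1-f)a=a(1-h)=au'(1-a)$, we have
\[
1-f=(1-f)(1-a)+(1-f)a\in\A(1-a).
\]
Apply Eq.\eqref{eq:exch}. Each $E_i$ is a direct summand of $p_i\A$, so it is generated by an idempotent of $p_i\A p_i$. Let $1-e$ be the sum of these idempotents. Then $e$ commutes with the $p_i$, and $\A=f\A\oplus(1-e)\A$. This gives the first half of Eq.\eqref{eq:cut}. The projection onto $(1-e)\A$ along $f\A$ is left multiplication by an element $g$ with $gf=0$ and $g(1-e)=1-e$. Thus $1=g(1-f)+(1-g)e$, which gives the second half.

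Conversely, let $e$ be a cut for $a$, with $r,r'$ as in Eq.\eqref{eq:cut2}. Put
\[
g=(1-e)r'(1-a),\qquad y=\bigl(1+re(1-a)\bigr)(1-g).
\]
We have $eg=0$ and $g(1-e)=1-e$. Hence $ye=y$, and
\[
eay=\bigl(ea+e(1-a)\bigr)(1-g)=e .
\]
It follows that $h=ya=yea$ is an idempotent in $\A a$. Modulo the left ideal $\A(1-a)$ we have $h\equiv y\equiv1$. So $1-h\in\A(1-a)$.
\end{proof}

Finally we justify the examples of the introduction. A C*-algebra with unit is an exchange ring if and only if it has real rank zero, that is, if and only if its self-adjoint elements with finite spectrum are dense among all self-adjoint elements \cite{AGOP}. This holds for every von Neumann algebra.

For the operators on $\ell^p$, $1\le p<\infty$, we use Ara's criterion \cite{Ar1}: a ring is an exchange ring if some ideal and the corresponding quotient are exchange rings, and idempotents lift modulo that ideal. For an ideal, the exchange property means that for each element $a$ there are an idempotent $h$ and elements $u,u'$ of the ideal with $h=au=a+u'-au'$. The compact operators satisfy this, with $h$ the Riesz projection of $a$ at $1$. Idempotents lift modulo compact operators, again by Riesz projections. The identity of $\ell^p$ factors through every noncompact operator on $\ell^p$ \cite[Chapter 5]{Pi}, so the quotient is a purely infinite simple ring. Such rings are exchange rings by \cite{Ar2}.

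\begin{thebibliography}{99}

\bibitem{AB} D.~V. Anosov and A.~A. Bolibruch, \emph{The Riemann--Hilbert problem}, Vieweg, 1994.

\bibitem{Ar1} P. Ara, \emph{Extensions of exchange rings}, J. Algebra \textbf{197} (1997), 409--423.

\bibitem{Ar2} P. Ara, \emph{The exchange property for purely infinite simple rings}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2543--2547.

\bibitem{AGOP} P. Ara, K.~R. Goodearl, K.~C. O'Meara and E. Pardo, \emph{Separative cancellation for projective modules over exchange rings}, Israel J. Math. \textbf{105} (1998), 105--137.

\bibitem{ASS} J.~E. Avron, R. Seiler and B. Simon, \emph{Charge deficiency, charge transport and comparison of dimensions}, Comm. Math. Phys. \textbf{159} (1994), 399--422.

\bibitem{BG} P. Bantay and T. Gannon, \emph{Vector-valued modular functions for the modular group and the hypergeometric equation}, Commun. Number Theory Phys. \textbf{1} (2007), 651--680.

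\bibitem{Bu} L. Bungart, \emph{On analytic fiber bundles I. Holomorphic fiber bundles with infinite dimensional fibers}, Topology \textbf{7} (1968), 55--68.

\bibitem{CF} L. Candelori and C. Franc, \emph{Vector-valued modular forms and the modular orbifold of elliptic curves}, Int. J. Number Theory \textbf{13} (2017), 39--63.

\bibitem{CT} J.~M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{CJ} P. Crawley and B. J\'onsson, \emph{Refinements for infinite direct decompositions of algebraic systems}, Pacific J. Math. \textbf{14} (1964), 797--855.

\bibitem{Ga} T. Gannon, \emph{The theory of vector-valued modular forms for the modular group}, arXiv:1310.4458.

\bibitem{GL} I. Gohberg and J. Leiterer, \emph{Holomorphic operator functions of one variable and applications}, Birkh\"auser, 2009.

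\bibitem{Ho} G. Horrocks, \emph{Projective modules over an extension of a local ring}, Proc. London Math. Soc. \textbf{14} (1964), 714--718.

\bibitem{KLN} D. Khurana, T.~Y. Lam and P.~P. Nielsen, \emph{Two-sided properties of elements in exchange rings}, Algebr. Represent. Theory \textbf{18} (2015).

\bibitem{Kim} J. Kim, \emph{A splitting theorem for holomorphic Banach bundles}, arXiv:0805.1953.

\bibitem{LWZ} J. Li, H. Wang and B. Zhang, \emph{Free modules of vector-valued modular forms and applications to Jacobi forms}, arXiv:2610.39270.

\bibitem{MM} C. Marks and G. Mason, \emph{Structure of the module of vector-valued modular forms}, J. London Math. Soc. \textbf{82} (2010), 32--48.

\bibitem{Mo} P. Motakis, \emph{Separable spaces of continuous functions as Calkin algebras}, J. Amer. Math. Soc. \textbf{37} (2024), 1--37.

\bibitem{Ni} W.~K. Nicholson, \emph{Lifting idempotents and exchange rings}, Trans. Amer. Math. Soc. \textbf{229} (1977), 269--278.

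\bibitem{Pi} A. Pietsch, \emph{Operator ideals}, North-Holland, 1980.

\bibitem{Se} K. Seip, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space I}, J. Reine Angew. Math. \textbf{429} (1992), 91--106.

\bibitem{Wa} R.~B. Warfield, Jr., \emph{Exchange rings and decompositions of modules}, Math. Ann. \textbf{199} (1972), 31--36.

\end{thebibliography}
\end{document}
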